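\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp stability for anisotropic Robin problems]{A sharp quantitative Faber-Krahn inequality for anisotropic Robin problems, uniform in the norm and in the boundary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin eigenvalue, Faber-Krahn inequality, Wulff shape, Fraenkel asymmetry}
\subjclass[2020]{35P15, 35P30, 49Q10}

\begin{abstract}
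We show that the relative deficit in the Faber-Krahn inequality for the first Robin eigenvalue of the anisotropic $p$-Laplacian controls the square of the Fraenkel asymmetry. The norm is arbitrary, and the constant depends only on $p$ and on the dimension $n$. In particular, the estimate survives in the Dirichlet limit. We also prove the Faber-Krahn inequality, with a remainder of optimal order, for the Rayleigh quotient normalized in $L^q$, for all $1\le q\le np/(n-1)$. This range cannot be enlarged.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a norm on $\R^n$, $n\ge2$, and let $1<p<+\infty$, $q\ge1$ and $\beta>0$. Given a bounded Lipschitz open set $\Omega$, not necessarily connected, with outer normal $\nu$, we consider
\begin{equation}\label{lam}
\lambda_q(\Omega)=\lambda_q(\Omega,\beta)=\inf_{u\in W^{1,p}(\Omega)\setminus\{0\}}J(u),
\end{equation}
where
\[
J(u)=\frac{\displaystyle\int_\Omega H(Du)^p\,dx+\beta\int_{\de\Omega}|u|^pH(\nu)\,d\sigma}{\displaystyle\Big(\int_\Omega|u|^q\,dx\Big)^{p/q}}.
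\]
The choice $q=1$ corresponds to the torsional rigidity. For $q=p$ and $H$ smooth, \eqref{lam} is the first eigenvalue of
\[
\begin{cases}
-\operatorname{div}\big(H(Du)^{p-1}H_\xi(Du)\big)=\lambda|u|^{p-2}u&\text{in }\Omega,\\
H(Du)^{p-1}H_\xi(Du)\cdot\nu+\beta H(\nu)|u|^{p-2}u=0&\text{on }\de\Omega .
\end{cases}
\]
Let $\W_R$ be the Wulff shape of $H$ with the same measure as $\Omega$. Assuming that $H$ is $C^2$ away from the origin, has strictly convex sublevel sets and satisfies an ellipticity condition, Della Pietra and Gavitone \cite{dpg} proved that
\begin{equation}\label{fk}
\lambda_p(\Omega)\ge\lambda_p(\W_R),
\end{equation}
with equality only for Wulff shapes. Our aim is to bound the gap in \eqref{fk} from below in terms of the Fraenkel asymmetry
\[
\A(\Omega)=\min_{x_0\in\R^n}\frac{|\Omega\triangle(x_0+\W_R)|}{|\Omega|},
\]
and to find all the exponents $q$ for which such an inequality holds.

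When $H$ is the Euclidean norm, \eqref{fk} is due to Bossel \cite{bos} and Daners \cite{dan} for $p=2$, and to Dai and Fu \cite{df} and Bucur and Daners \cite{bd} for general $p$. For $p=2$, Bucur and Giacomini \cite{bg} extended it to $1\le q\le2$, and treated a volume-penalized problem for $q<2n/(n-1)$. For $p=q=2$, Bucur, Ferone, Nitsch and Trombetti \cite{bfnt} obtained
\begin{equation}\label{bfnt}
\lambda_2(\Omega)-\lambda_2(B)\ge c(n,\beta,|\Omega|)\,\A(\Omega)^2,
\end{equation}
where $B$ is a ball with $|B|=|\Omega|$. Their result also covers non-Lipschitz sets, through a relaxed eigenvalue which we do not consider here. We refer to \cite{bgn} for $q<2$, to \cite{abcmp} for an approach based on Talenti's comparison, and to \cite{ntv} for a version involving the distance between eigenfunctions. These quantitative results all concern the Laplacian. It is observed in \cite{bfnt} that the constant found there vanishes as $\beta\to+\infty$, so that \eqref{bfnt} does not give back the Dirichlet inequality of Brasco, De Philippis and Velichkov \cite{bdv}. The latter was extended to the $p$-Laplacian by Fusco and Zhang \cite{fz}. For $p=2$ it was recently proved with a computable constant by Guerra, Machado and Ramos \cite{gmr}, whose method was adapted to the fractional Laplacian in \cite{gnr}.

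We prove that, for every norm $H$ and every $1\le q\le np/(n-1)$,
\begin{equation}\label{main}
\lambda_q(\Omega)\ge\lambda_q(\W_R)\Big(1+c(n,p)\,\Theta\,\A(\Omega)^2\Big),
\end{equation}
where
\begin{equation}\label{Theta}
\Theta=\min\Big\{1,\ \frac{np}{q}-(n-1)+\beta^{\frac1{p-1}}R\Big\}>0 .
\end{equation}
If $q\le p$, and in particular for the first eigenvalue, then $\Theta=1$ and the constant is independent of $H$, $\beta$ and $|\Omega|$. No smoothness or strict convexity of $H$ is needed. The exponent $2$, the order of $\Theta$ and the range of $q$ are all optimal.

To our knowledge, \eqref{main} is the first sharp stability estimate for \eqref{fk} with a general norm. Even for the Euclidean norm, the stability for $p\ne2$, the uniformity in $\beta$, and the inequality $\lambda_q(\Omega)\ge\lambda_q(\W_R)$ for $p<q\le np/(n-1)$ appear to be new. Letting $\beta\to+\infty$, we obtain the sharp quantitative Faber-Krahn inequality for the Dirichlet anisotropic $p$-Laplacian. The proof avoids free discontinuity problems, and so it also answers the question, raised in \cite{bfnt}, whether \eqref{bfnt} can be proved for Lipschitz sets without $SBV$ techniques.

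As in Bossel's method, we split the boundary of each superlevel set into an interior and an exterior part. We use the ratio of the two parts to factorize a test function, and this represents its energy as a superposition of radial energies on smaller Wulff shapes, plus a nonnegative remainder. To pass from the remainder to $\A(\Omega)$ we use the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{fmp} on one level set, and then follow the asymmetry along the others. The idea of controlling its variation by the isoperimetric deficit and the oscillation of the gradient is due to \cite{gmr}. There it relies on the strong isoperimetric inequality of Fusco and Julin. Here we use the submodularity of the perimeter instead, which is available for every norm.

Section 2 collects the notation and the tools we quote. Section 3 deals with radial functions. The representation formula is proved in Section 4, and the estimate of the asymmetry in Section 5. In Section 6 we state and prove the main theorem and discuss its optimality.

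\section{Notation and preliminaries}
Throughout, $c$ and $C$ are positive constants which depend only on $n$ and $p$ and may change from line to line. Unless otherwise stated,
\[
1\le q\le q_0:=\frac{np}{n-1}.
\]
The polar norm of $H$ is $H^o(x)=\sup_{\xi\neq0}x\cdot\xi/H(\xi)$. It satisfies $H(DH^o)=1$ a.e. We write $\W_r=\{H^o<r\}$, $\W=\W_1$ and $\kappa_n=|\W|$.

Let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure. On a rectifiable hypersurface with normal $\nu$ we put $d\sigma_H=H(\nu)\,d\sigma$. The anisotropic perimeter of $E$ in an open set $O$ is $P_H(E;O)=\sigma_H(O\cap\de^*E)$, and $P_H(E)=P_H(E;\R^n)$. In particular $P_H(\W_r)=n\kappa_nr^{n-1}$. We use two standard facts (see \cite{mag} for background). The first is the submodularity
\begin{equation}\label{submod}
P_H(E\cup E')+P_H(E\cap E')\le P_H(E)+P_H(E').
\end{equation}
The second is the coarea formula: if $f$ is Lipschitz in $O$ and $g\ge0$ is Borel, then
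\[
\int_O g\,H(Df)\,dx=\int_\R dt\int_{O\cap\{f=t\}}g\,d\sigma_H,
\]
and $\sigma_H(O\cap\{f=t\})=P_H(\{f>t\};O)=P_H(\{f<t\};O)$ for a.e.\ $t$. We also need the quantitative Wulff inequality.

\begin{theo}[{\cite[Theorem 1.1]{fmp}}]\label{FMP}
There is an explicit constant $c_n>0$, depending only on $n$, such that for every norm $H$ and every set $E$ of finite perimeter with $0<|E|<+\infty$,
\[
P_H(E)\ge n\kappa_n^{\frac1n}|E|^{1-\frac1n}\big(1+c_n\A(E)^2\big).
\]
\end{theo}

Replacing $(H,\beta)$ by $(sH,s^{p-1}\beta)$ multiplies $J$ by $s^p$ and divides the radius of each Wulff shape by $s$. Moreover,
\begin{equation}\label{scal}
\lambda_q(s\Omega,s^{1-p}\beta)=s^{n-p-np/q}\lambda_q(\Omega,\beta).
\end{equation}
Neither operation changes $\lambda_q(\Omega)/\lambda_q(\W_R)$, $\A(\Omega)$ or $\beta^{1/(p-1)}R$. Hence in all the proofs we assume that
\begin{equation}\label{norm}
\kappa_n=1,\qquad|\Omega|=1,\qquad R=1 .
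\end{equation}
We then set
\[
\gamma=\min\Big\{1,\frac{np}q-(n-1)\Big\},\qquad b=\min\big\{1,\beta^{\frac1{p-1}}\big\},
\]
so that $\Theta=\min\{1,\gamma+b\}$.

We call a function \emph{admissible} if it is positive on $\overline\Omega$, continuous on a cube whose interior contains $\overline\Omega$, and affine with nonzero gradient on each simplex of a finite triangulation of that cube.

\begin{lemma}\label{dens}
The infimum in \eqref{lam} does not change if it is taken over admissible functions.
\end{lemma}
\begin{proof}
By the Sobolev and trace theorems, $J$ is continuous on $W^{1,p}(\Omega)\setminus\{0\}$. Since $J(|u|)=J(u)$, it suffices to approximate a function $u\ge0$. Take a nonnegative extension of $u$, mollify it, add a small positive constant, and interpolate on a fine regular triangulation. Adding a small generic linear function makes all the gradients nonzero.
\end{proof}

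\section{The anisotropic radial case}
Let $m$ be the probability measure $dm=n\rho^{n-1}d\rho$ on $[0,1]$, and let $\|\cdot\|_q$ be the norm of $L^q(m)$. Let $\K$ be the set of nonincreasing Lipschitz functions $v\colon[0,1]\to[0,+\infty)$, $v\not\equiv0$. For $v\in\K$ and $0<r\le1$ we define
\[
G(v)=\int_0^1|v'|^p\,dm,\qquad \E_r(v)=r^{1-p}G(v)+n\beta\,v(1)^p,\qquad
\Lambda=\inf_{v\in\K}\frac{\E_1(v)}{\|v\|_q^p}.
\]
The last quotient is the value of $J$ at $v\circ H^o$ in $\W$. Hence $\lambda_q(\W)\le\Lambda$, and we shall see in Theorem \ref{average} that equality holds.

\begin{lemma}
Let $\alpha=\frac{n-1}p-\frac{p-1}{p^2}$, so that $0<\alpha<n/q_0$. For $v\in\K$ and $0<\rho\le1$,
\begin{equation}\label{point}
v(\rho)\le v(1)+C\rho^{-\alpha}G(v)^{1/p},\qquad \|v\|_q\le v(1)+CG(v)^{1/p}.
\end{equation}
Moreover, for some $c_1=c_1(n,p)>0$,
\begin{equation}\label{bounds}
n\beta\big(1+C\beta^{\frac1{p-1}}\big)^{1-p}\le\Lambda\le\min\big\{n\beta(1-c_1b),\,(n+1)^p\big\}.
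\end{equation}
In particular, $0<\Lambda\le Cb^{p-1}$.
\end{lemma}
\begin{proof}
Let $p'=p/(p-1)$. Since $\frac{n-1}{p-1}=\alpha p'+\frac1p$, H\"older's inequality gives
\[
v(\rho)-v(1)\le G(v)^{\frac1p}\Big(\int_\rho^1s^{-\frac{n-1}{p-1}}ds\Big)^{\frac1{p'}}
\le G(v)^{\frac1p}\rho^{-\alpha}\Big(\int_0^1s^{-\frac1p}ds\Big)^{\frac1{p'}}.
\]
As $\|\rho^{-\alpha}\|_q\le\|\rho^{-\alpha}\|_{q_0}\le C$, this proves \eqref{point}. By H\"older's inequality for sums,
\[
\|v\|_q\le\E_1(v)^{1/p}\big((n\beta)^{-\frac1{p-1}}+C\big)^{1/p'},
\]
which is the lower bound in \eqref{bounds}.

For the upper bounds we use $\|v\|_q\ge\|v\|_1$. The function $1-\rho$ gives $\Lambda\le(n+1)^p$. The function $1+s(1-\rho)$ with $s=2^{-1/(p-1)}b$, for which $s^{p-1}\le\beta/2$, gives
\[
\Lambda\le\frac{s^p+n\beta}{\big(1+\frac s{n+1}\big)^p}\le n\beta\,\frac{1+\frac s{2n}}{1+\frac s{n+1}}\le n\beta(1-c_1b),
\]
because $2n>n+1$.
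\end{proof}

The next lemma measures the cost of shrinking the Wulff shape. It is the source of the factor $\Theta$.

\begin{lemma}\label{shrink}
For every $v\in\K$ and $0<r\le1$,
\[
r^{-\gamma}\E_r(v)\ge\Lambda\big(1+c\,\Theta(1-r)\big)\|v\|_q^p .
\]
\end{lemma}
\begin{proof}
Assume $\|v\|_q=1$. Since $r^{-\gamma}\ge1+\gamma(1-r)$, it is enough to show that $\E_r(v)\ge\Lambda(1+cb(1-r))$. Let $k=k(n,p)>0$ be a small number to be chosen. If $G(v)\ge kb\Lambda$, then
\[
\E_r(v)\ge\E_1(v)+(p-1)(1-r)G(v)\ge\Lambda\big(1+(p-1)kb(1-r)\big).
\]
Otherwise $G(v)\le Ckb^p$, and \eqref{point} yields $v(1)\ge1-Ck^{1/p}b$. We choose $k$ so small that this implies $v(1)^p\ge1-c_1b/2$. Then, by \eqref{bounds},
\[
\E_r(v)\ge n\beta(1-c_1b)+n\beta c_1b/2\ge\Lambda(1+c_1b/2).\qedhere
\]
\end{proof}

An almost optimal profile whose boundary value is small must have a definite slope at most points.

\begin{lemma}\label{slope}
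There is $\tau=\tau(n,p)>0$ with the following property. If $0<\delta\le1$ and $v\in\K$ satisfies $\|v\|_q=1$, $\E_1(v)\le\Lambda(1+\delta)$ and $v(1)\le\frac12$, then the set
\[
B=\big\{\rho\in(\tfrac12,1)\colon|v'(\rho)|\le\tau\big\}
\]
has Lebesgue measure $|B|\le C\delta$.
\end{lemma}
\begin{proof}
By \eqref{point} and \eqref{bounds} we have $c\le G(v)\le2\Lambda\le C$. Hence $\Lambda\ge c$ and $v(\rho)\le C\rho^{-\alpha}$. Since $\rho^{-\alpha}\in L^{q_0}(m)$, there is $\rho_*=\rho_*(n,p)\in(0,\frac12)$ such that $\|v\chi_{(0,\rho_*)}\|_q\le\frac12$. As $v$ is nonincreasing, $1\le\frac12+v(\rho_*)$. Thus $v\ge\frac12$ on $[0,\rho_*]$.

Let $\psi(\rho)=\tau|B\cap(\rho,1)|$. Then $v+\psi\in\K$, $\psi(1)=0$, and $\psi=\tau|B|$ on $[0,\frac12]$. Therefore
\[
\E_1(v+\psi)\le\E_1(v)+n(2\tau)^p|B|,\qquad
\|v+\psi\|_q\ge\int_0^1v^{q-1}(v+\psi)\,dm\ge1+c_2\tau|B|,
\]
where $c_2=2^{1-q_0}\rho_*^n$. The definition of $\Lambda$ now gives
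\[
\Lambda c_2\tau|B|\le\Lambda\delta+n(2\tau)^p|B| .
\]
Since $p>1$ and $\Lambda\ge c$, we can fix $\tau=\tau(n,p)$ such that $n(2\tau)^p\le\Lambda c_2\tau/2$. The claim follows.
\end{proof}

\section{A representation formula for the energy}\label{rep}
Fix an admissible function $u$ and let $T=\max_{\overline\Omega}u$. For $t\in[0,T]$ we put
\[
U_t=\{x\in\Omega\colon u>t\},\qquad S_t=\{x\in\Omega\colon u=t\},\qquad\Gamma_t=\{x\in\de\Omega\colon u>t\},
\]
and $r(t)=|U_t|^{1/n}$. The function $H(Du)$ takes finitely many values, all positive, and $\sigma_H(S_t)$ is bounded in $t$. By the coarea formula, $r$ is a nonincreasing absolutely continuous map of $[0,T]$ onto $[0,1]$, it is positive and locally Lipschitz on $[0,T)$, and
\begin{equation}\label{rprime}
nr(t)^{n-1}|r'(t)|=\int_{S_t}\frac{d\sigma_H}{H(Du)}\qquad\text{for a.e. }t.
\end{equation}
For all but countably many $t$ we have $\sigma(\de\Omega\cap\{u=t\})=0$, and then the trace of $\chi_{U_t}$ on $\de\Omega$ is $\chi_{\Gamma_t}$. Hence $P_H(U_t)=\sigma_H(S_t)+\sigma_H(\Gamma_t)$ for a.e.\ $t$. We can therefore define a Borel function $\theta\colon(0,T)\to[0,1]$ by
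\begin{equation}\label{theta}
\sigma_H(S_t)=\theta(t)P_H(U_t),\qquad\sigma_H(\Gamma_t)=(1-\theta(t))P_H(U_t)\qquad\text{for a.e. }t.
\end{equation}
It vanishes for $t<\min_{\overline\Omega}u$. We factorize $t=Z(t)h(t)$, where
\[
Z(t)=\exp\int_0^t\frac{\theta(s)}s\,ds,\qquad h(t)=\frac t{Z(t)} .
\]
Both factors are Lipschitz and nondecreasing, $h(0)=0$, and
\begin{equation}\label{Zh}
Z'=\frac\theta h,\qquad\frac{h'}h=\frac{1-\theta}t\qquad\text{a.e.}
\end{equation}
Let $\omega$ be the measure on $(0,T)$ given by
\begin{equation}\label{omega}
d\omega=(h^p)'\,dt=p(1-\theta)\,t^{p-1}Z^{-p}\,dt .
\end{equation}
Then
\begin{equation}\label{layer}
h(u(x))^p=\int_0^T\chi_{U_t}(x)\,d\omega(t),\qquad x\in\Omega .
\end{equation}

We also label the level sets by their radius. For $x\in\Omega$ and $0<\rho\le1$ let
\[
w(x)=r(u(x)),\qquad V_\rho=\{x\in\Omega\colon w<\rho\},\qquad I(\rho)=\frac{P_H(V_\rho)}{n\rho^{n-1}}-1 .
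\]
If $t$ is the largest solution of $r(t)=\rho$, then $V_\rho=U_t$. Hence $|V_\rho|=\rho^n$, that is, $w$ pushes the Lebesgue measure of $\Omega$ forward to $m$. By Theorem \ref{FMP}, $I\ge0$. Moreover, for every $t<T$ the sets $V_{r(t)}\subset U_t$ have the same measure, so they agree up to a null set.

By the coarea formula, $u^{-1}(X)\cap\Omega$ is negligible if $X\subset\R$ is negligible or if $X=\{\theta=0\}$. Thus $Dw=r'(u)Du$ a.e., and the function
\[
\zeta=\frac{H(Dw)}{\theta(u)}=\frac{|r'(u)|}{\theta(u)}H(Du)
\]
is well defined a.e.\ in $\Omega$.

\begin{lemma}
There is $z\in\K$, $z\ge1$, such that $Z=z\circ r$. It satisfies
\begin{gather}
|z'(r(t))|\,|r'(t)|=\frac{\theta(t)}{h(t)}\quad\text{for a.e. $t$ such that }r'(t)\ne0,\label{chain}\\
H(Du)=h(u)\,|z'(w)|\,\zeta\quad\text{a.e. in }\Omega .\label{grad}
\end{gather}
Moreover, for every Borel function $g\ge0$,
\begin{equation}\label{mean}
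\int_\Omega g(w)\,\zeta\,dx=\int_0^1g\,(1+I)\,dm .
\end{equation}
\end{lemma}
\begin{proof}
Since $P_H(U_t)\ge nr(t)^{n-1}$, formulas \eqref{rprime} and \eqref{theta} give $\theta\le|r'|\max H(Du)$ a.e. They also show that the sets $\{\theta=0\}$ and $\{r'=0\}$ agree up to a null set. As $\theta$ vanishes near $t=0$, it follows that $0\le Z'\le L|r'|$ for a constant $L$ depending on $u$. Thus $|Z(t)-Z(s)|\le L|r(t)-r(s)|$, which gives the function $z$.

The derivative $r'$ vanishes a.e.\ on the preimage under $r$ of a null set. So \eqref{chain} follows from the chain rule and \eqref{Zh}, and \eqref{grad} follows from \eqref{chain} and the definition of $\zeta$. Finally, by the coarea formula,
\[
\int_\Omega g(w)\zeta\,dx=\int_{\{\theta>0\}}g(r)\frac{|r'|}\theta\,\sigma_H(S_t)\,dt=\int_0^Tg(r)P_H(V_{r})|r'|\,dt=\int_0^1g(\rho)P_H(V_\rho)\,d\rho .\qedhere
\]
\end{proof}

For $s\ge0$ let $\Phi(s)=s^p-1-p(s-1)\ge0$. If $s\le1$, Taylor's formula reads
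\[
\Phi(s)=p(p-1)(1-s)^2\int_0^1y\,\big(s+(1-s)y\big)^{p-2}dy .
\]
Since $y\le s+(1-s)y\le1$, we get
\begin{equation}\label{Phi}
\Phi(s)\ge\tfrac{p-1}2(1-s)_+^2\qquad\text{for all }s\ge0 .
\end{equation}
For $0<r\le1$ we define $z_r\in\K$ by $z_r(\rho)=z(r\rho)$, and we introduce the nonnegative remainder
\begin{equation}\label{rem}
\D(r)=p\int_0^r|z'|^pI\,dm+\int_{V_r}|z'(w)|^p\,\Phi(\zeta)\,dx+n\beta r^{n-1}z(r)^pI(r).
\end{equation}

\begin{theo}\label{formula}
For every admissible function $u$,
\[
\int_\Omega H(Du)^p\,dx+\beta\int_{\de\Omega}u^p\,d\sigma_H=\int_0^T\Big[r^{n-1}\E_r(z_r)+\D(r)\Big]_{r=r(t)}d\omega(t).
\]
\end{theo}
\begin{proof}
By \eqref{grad} and \eqref{layer},
\[
\int_\Omega H(Du)^p\,dx=\int_0^T\Big(\int_{V_{r(t)}}|z'(w)|^p\zeta^p\,dx\Big)d\omega(t).
\]
Writing $\zeta^p=1+p(\zeta-1)+\Phi(\zeta)$ and using \eqref{mean}, we find
\[
\int_{V_r}|z'(w)|^p\zeta^p\,dx=\int_0^r|z'|^p\,dm+p\int_0^r|z'|^pI\,dm+\int_{V_r}|z'(w)|^p\Phi(\zeta)\,dx .
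\]
The first term on the right equals $r^{n-p}G(z_r)$. As for the boundary integral, \eqref{theta} and \eqref{omega} give
\[
\int_{\de\Omega}u^p\,d\sigma_H=\int_0^Tpt^{p-1}\sigma_H(\Gamma_t)\,dt=\int_0^TZ(t)^pP_H(U_t)\,d\omega(t),
\]
and $Z(t)^pP_H(U_t)=nr^{n-1}z(r)^p(1+I(r))$ with $r=r(t)$. Since $z(r)=z_r(1)$, the formula follows by summing.
\end{proof}

The denominator of $J$ can be bounded by an integral with respect to the same measure. Put
\[
N(r)=r^{n-1+\gamma}\|z_r\|_q^p .
\]
Since $z$ is nonincreasing and $\int_{V_r}z(w)^q\,dx=r^n\|z_r\|_q^q$, we have
\begin{equation}\label{zr}
\|z\|_q\le\|z_r\|_q\le r^{-n/q}\|z\|_q .
\end{equation}

\begin{lemma}\label{denom}
We have $\displaystyle\Big(\int_\Omega u^q\,dx\Big)^{p/q}\le\int_0^TN(r(t))\,d\omega(t)$.
\end{lemma}
\begin{proof}
Recall that $u=z(w)h(u)$. If $q\ge p$, then $n-1+\gamma=np/q$. By \eqref{layer} and Minkowski's integral inequality,
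\[
\|u^p\|_{L^{q/p}(\Omega)}\le\int_0^T\|z(w)^p\chi_{U_t}\|_{L^{q/p}(\Omega)}\,d\omega=\int_0^Tr(t)^{np/q}\|z_{r(t)}\|_q^p\,d\omega .
\]
If $q<p$, then $\gamma=1$. H\"older's inequality for the measure $z(w)^q\,dx$ and \eqref{layer} give
\[
\Big(\int_\Omega u^q\,dx\Big)^{p/q}\le\|z\|_q^{p-q}\int_\Omega z(w)^qh(u)^p\,dx=\|z\|_q^{p-q}\int_0^Tr(t)^n\|z_{r(t)}\|_q^q\,d\omega .
\]
We conclude by the first inequality in \eqref{zr}.
\end{proof}

\begin{theo}\label{average}
Let $\pi$ be the probability measure on $(0,T)$ proportional to $N(r(t))\,d\omega(t)$. Then
\begin{equation}\label{Q}
J(u)\ge\int_0^TQ(r(t))\,d\pi(t),\qquad\text{where}\quad Q(r)=\frac{r^{-\gamma}\E_r(z_r)}{\|z_r\|_q^p}+\frac{\D(r)}{N(r)} .
\end{equation}
Consequently $\lambda_q(\Omega)\ge\lambda_q(\W)=\Lambda$.
\end{theo}
\begin{proof}
The integrand in Theorem \ref{formula} is $Q(r)N(r)$, so \eqref{Q} follows from Lemma \ref{denom}. By Lemma \ref{shrink} we have $Q\ge\Lambda$, and Lemma \ref{dens} gives $\lambda_q(\Omega)\ge\Lambda$. This applies in particular to $\Omega=\W$, and we already know that $\lambda_q(\W)\le\Lambda$.
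\end{proof}

\section{An estimate of $\A(\Omega)$ by means of level sets}
We keep the notation of Section \ref{rep}. The following proposition is our substitute for the differential inequality for the asymmetry in \cite{gmr}.

\begin{prop}\label{prop}
Let $F\subset(\frac12,1)$ be a Borel set with $|F|\ge\frac14$. Then
\[
\A(\Omega)\le C\bigg[\Big(\int_FI\,d\rho\Big)^{1/2}+\big|(\tfrac12,1)\setminus F\big|+\int_{\{w\in F\}}\big(1-H(Dw)\big)_+dx\bigg].
\]
\end{prop}
\begin{proof}
Denote the three terms in the bracket by $\eta_1,\eta_2,\eta_3$. Since $\A(\Omega)\le2$, we may assume that $\eta_1\le1$. Choose $\rho_0\in F$ with $I(\rho_0)\le4\eta_1^2$. By Theorem \ref{FMP}, after a translation of $\Omega$ the continuous function
\[
a(\rho)=|V_\rho\setminus\W_\rho|=|\W_\rho\setminus V_\rho|
\]
satisfies $a(\rho_0)\le C\eta_1$. The center of the Wulff shapes stays fixed from now on.

Let $\frac12<s<1$. The Wulff inequality gives
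\[
P_H(V_s\cap\W_s)\ge n\big(s^n-a(s)\big)^{1-\frac1n}\ge ns^{n-1}\Big(1-\frac{a(s)}{s^n}\Big)\ge ns^{n-1}-2n\,a(s).
\]
Hence, by \eqref{submod},
\begin{equation}\label{union}
P_H(V_s\cup\W_s)\le ns^{n-1}+nI(s)+2n\,a(s).
\end{equation}

Define $f=\min\{\max\{w,\frac12\},H^o\}$ in $\Omega$, and $f=H^o$ outside $\Omega$. This function is Lipschitz in each of the open sets $\Omega$ and $\R^n\setminus\overline\Omega$, whose union has full measure, and $Df$ denotes its gradient there. For $\frac12<s\le1$ we have $\{f<s\}=V_s\cup\W_s$, which has measure $s^n+a(s)$. Fix $\rho\in(\rho_0,1]$ and let $Y=[\rho_0,\rho)$. Then
\begin{equation}\label{p1}
|\{f\in Y\}|=m(Y)+a(\rho)-a(\rho_0).
\end{equation}
At each point of $\{f\in Y\}$ we have $f=w$ or $f=H^o$. It follows that
\begin{equation}\label{p2}
|\{f\in Y\setminus F\}|\le2m(Y\setminus F).
\end{equation}
Furthermore, $H(Df)=1$ a.e.\ on $\{f=H^o\}$, and $Df=Dw$ a.e.\ on $\{f=w>\frac12\}$. Applying the coarea formula in $\Omega$ and in $\R^n\setminus\overline\Omega$, and then \eqref{union}, we get
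\begin{equation}\label{p3}
\begin{split}
|\{f\in Y\cap F\}|&\le\eta_3+\int_{\{f\in Y\cap F\}}H(Df)\,dx\le\eta_3+\int_{Y\cap F}P_H(V_s\cup\W_s)\,ds\\
&\le\eta_3+m(Y\cap F)+n\eta_1^2+2n\int_{\rho_0}^\rho a(s)\,ds .
\end{split}
\end{equation}
Since $m(Y\setminus F)\le n\eta_2$, formulas \eqref{p1}--\eqref{p3} yield
\[
a(\rho)\le C(\eta_1+\eta_2+\eta_3)+2n\int_{\rho_0}^\rho a(s)\,ds .
\]
By Gronwall's lemma, $a(1)\le C(\eta_1+\eta_2+\eta_3)$. Finally, $V_1=\Omega$ up to a null set, so that $\A(\Omega)\le2a(1)$.
\end{proof}

\section{Main result}

\begin{theo}\label{mainthm}
Let $n\ge2$ and $1<p<+\infty$. There is a constant $c=c(n,p)>0$ such that, for every norm $H$ on $\R^n$, every $\beta>0$, every $1\le q\le\frac{np}{n-1}$ and every bounded Lipschitz open set $\Omega\subset\R^n$,
\[
\lambda_q(\Omega,\beta)\ge\lambda_q(\W_R,\beta)\big(1+c\,\Theta\,\A(\Omega)^2\big).
\]
Here $|\W_R|=|\Omega|$ and $\Theta$ is given by \eqref{Theta}, so that $\Theta=1$ if $q\le p$. In particular, $\lambda_q(\Omega,\beta)=\lambda_q(\W_R,\beta)$ if and only if $\Omega$ is a translate of $\W_R$.
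\end{theo}

\begin{proof}
We assume \eqref{norm}. Let $u$ be admissible, let $\delta>0$ be such that $J(u)\le\Lambda(1+\delta)$, and put $\eps=\delta/\Theta\ge\delta$. By Lemma \ref{dens} and Theorem \ref{average}, it suffices to prove that
\begin{equation}\label{goal}
\A(\Omega)\le C\sqrt\eps .
\end{equation}
Since $\A(\Omega)\le2$, we may suppose that $\eps$ is smaller than a constant depending only on $n$ and $p$.

\emph{Step 1: choice of a radial profile.} By \eqref{Q} and Lemma \ref{shrink},
\begin{equation}\label{moment}
\int_0^T(1-r(t))\,d\pi(t)\le C\eps .
\end{equation}
Again by \eqref{Q}, there is $\bar r\in(0,1]$ such that $Q(\bar r)\le\Lambda(1+\delta)$. Let $M=\|z_{\bar r}\|_q$ and $v=z_{\bar r}/M$. Using Lemma \ref{shrink} and the inequalities $\E_1\le\bar r^{-\gamma}\E_{\bar r}$ and $N(\bar r)\le M^p$, we obtain
\begin{equation}\label{good}
1-\bar r\le C\eps,\qquad\E_1(v)\le\Lambda(1+\delta),\qquad\D(\bar r)\le\Lambda\delta M^p .
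\end{equation}
In particular, we may assume that $\bar r>\frac12$.

\emph{Step 2: the case $v(1)>\frac12$.} Here $z(\bar r)>M/2$. We keep only the last term in \eqref{rem} and recall that $\Lambda\le n\beta$. Then \eqref{good} gives $I(\bar r)\le C\delta$, and Theorem \ref{FMP} gives $\A(V_{\bar r})\le C\sqrt\delta$. Since $V_{\bar r}\subset\Omega$,
\[
\A(\Omega)\le\A(V_{\bar r})+2(1-\bar r^n)\le C\sqrt\eps .
\]

\emph{Step 3: the case $v(1)\le\frac12$.} Let $\tau$ be as in Lemma \ref{slope}, and let
\[
F=\big\{\rho\colon\tfrac12<\rho<\min\{\bar r,1-\sqrt\eps\},\ |z'(\rho)|\ge\tau M\big\}.
\]
We have $|z'(\rho)|\ge M|v'(\rho/\bar r)|$ for a.e.\ $\rho<\bar r$. So Lemma \ref{slope} and \eqref{good} imply that
\begin{equation}\label{e1}
\big|(\tfrac12,1)\setminus F\big|\le C\sqrt\eps,
\end{equation}
and we may assume that $|F|\ge\frac14$. Now we use the first two terms in \eqref{rem}. By \eqref{good}, \eqref{Phi} and the bound $\Lambda\le(n+1)^p$,
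\begin{equation}\label{e2}
\int_FI\,d\rho+\int_{\{w\in F\}}(1-\zeta)_+^2\,dx\le C\delta .
\end{equation}
We claim that
\begin{equation}\label{e3}
\int_{\{w\in F\}}\big(1-\theta(u)\big)\,dx\le C\sqrt\eps .
\end{equation}

The set $\{t\colon\frac12<r(t)<1-\sqrt\eps\}$ is an interval $(t_1,t_2)$ with $t_1>0$. On this interval, by the monotonicity of $z$,
\[
Z(t)\le z(\tfrac12)\le z_{\bar r}(\tfrac12)\le2^{n/q}M\le2^nM .
\]
Hence \eqref{chain} shows that $|r'(t)|\le Z(t)/(t\tau M)\le C/t$ for a.e.\ $t$ with $r(t)\in F$. By \eqref{rprime} and \eqref{Zh}, the left-hand side of \eqref{e3} equals
\[
\int_{\{r(t)\in F\}}(1-\theta)\,nr^{n-1}|r'|\,dt\le C\int_{t_1}^{t_2}\frac{1-\theta}t\,dt
=\frac Cp\log\frac{h(t_2)^p}{h(t_1)^p}\le C\,\frac{\omega((t_1,t_2))}{\omega((0,t_1))}.
\]
On $(0,t_2)$ we have $r(t)\ge\frac12$, so that $c\le N(r(t))/N(1)\le C$ by \eqref{zr}. The last ratio is therefore at most $C\pi((t_1,t_2))/\pi((0,t_1))$. On $(t_1,T)$ we have $1-r(t)>\sqrt\eps$, so \eqref{moment} gives $\pi((t_1,T))\le C\sqrt\eps$. For small $\eps$ this also gives $\pi((0,t_1))\ge\frac12$, and \eqref{e3} is proved.

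Since $H(Dw)=\theta(u)\zeta$ and $0\le\theta\le1$, we have
\[
\big(1-H(Dw)\big)_+\le\big(1-\theta(u)\big)+(1-\zeta)_+ .
\]
By \eqref{e1}, \eqref{e2}, \eqref{e3} and the Cauchy-Schwarz inequality, each of the three terms in Proposition \ref{prop} is at most $C\sqrt\eps$. This proves \eqref{goal}.

If $\lambda_q(\Omega)=\lambda_q(\W_R)$, then $\A(\Omega)=0$. Two Lipschitz open sets which differ by a null set coincide, so $\Omega$ is a translate of $\W_R$. The converse is obvious.
\end{proof}

No constant in the proof comes from a compactness argument, so $c(n,p)$ can be computed from the constant in Theorem \ref{FMP}. As it does not depend on $\beta$, we can pass to the Dirichlet problem. For an open set $\Omega$ of finite positive measure, let
\[
\lambda_q^D(\Omega)=\inf\Big\{\int_\Omega H(Du)^p\,dx\colon u\in C_c^\infty(\Omega),\ \int_\Omega|u|^q\,dx=1\Big\}.
\]

\begin{cor}
For every norm $H$, every $1\le q\le\frac{np}{n-1}$ and every open set $\Omega$ with $|\Omega|=|\W_R|$,
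\[
\lambda_q^D(\Omega)\ge\lambda_q^D(\W_R)\big(1+c(n,p)\,\A(\Omega)^2\big).
\]
\end{cor}
\begin{proof}
If $v\in\K$, $\|v\|_q=1$ and $\E_1(v)\le2\Lambda$, then $v(1)\le C\beta^{-1/p}$ by \eqref{bounds}. The function $v\circ H^o-v(1)$ belongs to $W_0^{1,p}(\W)$, and so $\E_1(v)\ge\lambda_q^D(\W)(1-v(1))^p$. Together with \eqref{scal}, this shows that $\liminf_{\beta\to+\infty}\lambda_q(\W_s,\beta)\ge\lambda_q^D(\W_s)$ for every $s>0$.

Let $u\in C_c^\infty(\Omega)$ with $\int_\Omega|u|^q\,dx=1$. Choose smooth bounded open sets $\Omega_k\subset\Omega$ which contain the support of $u$ and satisfy $|\Omega\setminus\Omega_k|\to0$, and let $|\W_{R_k}|=|\Omega_k|$. We apply Theorem \ref{mainthm} to $\Omega_k$ and let $\beta\to+\infty$. Since $\Theta=1$ for large $\beta$,
\[
\int_\Omega H(Du)^p\,dx\ge\lambda_q^D(\W_{R_k})\big(1+c\,\A(\Omega_k)^2\big).
\]
As $k\to\infty$, we have $\A(\Omega_k)\to\A(\Omega)$, and $\lambda_q^D(\W_{R_k})\to\lambda_q^D(\W_R)$ by scaling.
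\end{proof}

We conclude by showing that Theorem \ref{mainthm} is sharp for each norm.

\begin{prop}
Fix $H$, $p$, $\beta$ and $R$, and consider bounded Lipschitz open sets of measure $|\W_R|$.
\begin{enumerate}
\item[(i)] If $q\le q_0$, there are convex sets $\Omega_\eps$ such that $0<\A(\Omega_\eps)\to0$ and $\lambda_q(\Omega_\eps)-\lambda_q(\W_R)=O(\A(\Omega_\eps)^2)$ as $\eps\to0$.
\item[(ii)] If $q\le q_0$, there is a set $\Omega$ with $\A(\Omega)=1$ and $\lambda_q(\Omega)\le\lambda_q(\W_R)(1+C(n,p)\Theta)$.
\item[(iii)] If $q>q_0$ and $W^{1,p}(\W)\subset L^q(\W)$, then $\inf_\Omega\lambda_q(\Omega)=0<\lambda_q(\W_R)$.
\end{enumerate}
\end{prop}
\begin{proof}
We assume \eqref{norm}.

(i) Let $e$ be a unit vector orthogonal to some vector in the support of the surface area measure of $\W$. Let $\ell$ be twice the area of the projection of $\W$ on $e^\perp$. The convex set $K_\eps=\W+[-\eps e,\eps e]$ has measure $1+\eps\ell$. On its boundary $x\cdot\nu=H(\nu)+\eps|e\cdot\nu|$, and $\int_{\de K_\eps}|e\cdot\nu|\,d\sigma=\ell$. So the divergence theorem gives $P_H(K_\eps)=n+(n-1)\eps\ell$. Thus $\Omega_\eps=(1+\eps\ell)^{-1/n}K_\eps$ has measure $1$ and satisfies $P_H(\Omega_\eps)=n+O(\eps^2)$.

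On $\de\Omega_\eps$ consider the probability measure $d\mu=\frac1n(x\cdot\nu)\,d\sigma$ and the function $g=H(\nu)/(x\cdot\nu)$. We have $g=1+O(\eps)$ uniformly and $\int g\,d\mu=1+O(\eps^2)$. Hence $\int g^p\,d\mu=1+O(\eps^2)$. Following P\'olya and Szeg\H o \cite{ps}, we use test functions with homothetic level sets. Given $v\in\K$, put $u(\rho x)=v(\rho)$ for $x\in\de\Omega_\eps$ and $0\le\rho\le1$. Then
\[
J(u)=\|v\|_q^{-p}\Big(G(v)\int g^p\,d\mu+n\beta v(1)^p\int g\,d\mu\Big),
\]
and so $\lambda_q(\Omega_\eps)\le\Lambda(1+O(\eps^2))$.

The function $x_0\mapsto|\Omega_\eps\cap(x_0+\W)|$ is even and log-concave, so it is largest at the origin. Hence $\A(\Omega_\eps)=2|\W\setminus\Omega_\eps|$, which tends to $0$. If $x\in\de\W$ has normal $\nu$ and $\rho x\in\Omega_\eps$, then $\rho\le(1+\eps\ell)^{-1/n}(1+\eps|e\cdot\nu|/H(\nu))$. Integrating in polar coordinates, we get
\[
|\W\setminus\Omega_\eps|\ge\frac\eps n\int_{\de\W}\big(\ell H(\nu)-n|e\cdot\nu|\big)_+d\sigma+O(\eps^2).
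\]
The integral is positive by the choice of $e$, and (i) follows.

(ii) Let $\Omega$ be the union of two distant Wulff shapes of radius $s=2^{-1/n}$, so that $\A(\Omega)=1$. By \eqref{scal} and the monotonicity in $\beta$, we have $\lambda_q(\Omega)\le\lambda_q(\W_s)\le C\Lambda$. This settles the case $\Theta=1$. If $\Theta<1$, then $\gamma=np/q-(n-1)$ and $\Theta=\gamma+\beta^{1/(p-1)}$. Testing with the characteristic function of one component and using \eqref{bounds}, we find
\[
\lambda_q(\Omega)\le2^{\gamma/n}n\beta\le2^{\gamma/n}\big(1+C\beta^{\frac1{p-1}}\big)^{p-1}\Lambda\le(1+C\Theta)\Lambda .
\]

(iii) If one component of $\Omega$ is a Wulff shape of radius $s$, its characteristic function gives $\lambda_q(\Omega)\le n\beta s^{n-1-np/q}$, which tends to $0$ with $s$. On the other hand, the numerator of $J$ is the $p$-th power of an equivalent norm on $W^{1,p}(\W)$, so $\lambda_q(\W)>0$.
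\end{proof}

\end{document}
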